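# A short proof of the 7/2 bound for circular edge-colourings of cubic graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Král', Máčajová, Mazák and Sereni proved that a cubic graph has circular chromatic index at most 7/2 if it has a 2-factor with no cycle of length 3 or 5. We give a self-contained proof of about one page. The case analysis at the core of their proof is replaced by a greedy step that rests on the fact that a path has at most two ends.

## 1. Known results and what is new

Graphs are finite and loopless, and parallel edges are allowed. A *(7,2)-edge-colouring* assigns elements of $\mathbb Z_7$ to the edges so that the colours of adjacent edges never differ by $0$ or $\pm1$. Such a colouring of $G$ shows that its circular chromatic index $\chi'_c(G)$ is at most $7/2$.

Afshani et al. [1] proved that $\chi'_c\le 11/3$ for bridgeless cubic graphs. Kaiser, Král' and Škrekovski [2] obtained the bound $7/2$ for those of girth at least 14. The main theorem of Král', Máčajová, Mazák and Sereni [3] gives $7/2$ for every cubic graph that has a 2-factor with no cycle of length 3 or 5. They deduce the same bound for subcubic graphs of odd-girth at least 7. Theirs is the simplest proof I know of, although I could not search the literature.

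We prove the theorem in the following form. The main theorem of [3] is the case in which $G$ is cubic and $M$ is the complement of the 2-factor.

**Theorem.** *Let $M$ be a matching in a graph $G$ such that every component of $G-M$ is a path, an even cycle, or an odd cycle of length at least 7. Then $G$ has a (7,2)-edge-colouring.*

**What is borrowed.** The three pairs called *links* below, the parity observation that starts the proof of the Lemma, and the passage from links to a colouring all come from [3]. No result of [3] is assumed.

**What is new.** The difficulty is to place the links without closing a cycle. In [3] this takes three lemmas on trail decompositions of maps with half-edges. Length 7 and lengths at least 9 are treated separately, each with six main cases and further subcases. An induction using an auxiliary map then combines the results.

Here all of that is replaced by one short lemma, which treats all lengths together. The idea is to insert the links one at a time, and to use two placements that have the same first link and whose second links share a vertex. Once the first link is in place, the two second links cannot both be obstructed, since a path would then have three ends. Only one exceptional configuration remains, and it is settled directly.

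Allowing $M$ to be non-perfect also simplifies the odd-girth corollary: the auxiliary 3-edge-connected cubic graph of odd-girth at least 7 used in [3] is no longer needed.

## 2. Proof of the Theorem

A *linear forest* is a graph whose components are paths, possibly single vertices. A *block* of a cycle is a sequence $u_1,\dots,u_6$ of six consecutive vertices, read in either direction. Its *links* are the three auxiliary edges
$$u_1u_6,\qquad u_2u_4,\qquad u_3u_5 .$$
Reversing a block does not change its links.

**Lemma.** *Let $C$ be a cycle of odd length at least 7. Let $L$ be a linear forest with $V(C)\subseteq V(L)$ in which every vertex of $C$ has degree at most 1. Then $C$ has a block whose links can be added to $L$ so that the result is a linear forest.*

**Proof.** Every vertex of $C$ is an end of its path in $L$, so each path contains at most two vertices of $C$. As $|C|$ is odd, some path $P$ contains exactly one, say $v_0$. Number the vertices $v_i$ of $C$ in cyclic order, with indices modulo $|C|$. Any seven consecutive vertices are distinct.

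We add the three links one at a time. They are disjoint, so we keep a linear forest provided that each link is *safe*, meaning that it joins two different paths of the current forest. In each choice below, the first two links avoid $v_0$, and hence $P$, while the third contains $v_0$. So **the third link is automatically safe**.

*Case 1: $v_1v_3$ or $v_{-1}v_{-3}$ is safe.* Reversing the numbering if necessary, assume that $v_1v_3$ is safe, and add it. The three vertices $v_{-1},v_2,v_4$ still have degree at most 1, so they do not all lie on one path. Hence $v_2v_4$ or $v_{-1}v_4$ is safe. Accordingly, add either

- $v_2v_4$ and then $v_0v_5$, completing the block $v_0,\dots,v_5$, or
- $v_{-1}v_4$ and then $v_0v_2$, completing the block $v_{-1},\dots,v_4$.

*Case 2: neither is safe.* Then one path of $L$ has ends $v_1,v_3$ and another has ends $v_{-1},v_{-3}$. Adding $v_{-1}v_1$ joins them into a path with ends $v_{-3},v_3$, so $v_{-3}v_2$ is now safe. Add it and then $v_{-2}v_0$, completing the block $v_{-3},\dots,v_2$. ∎

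**Proof of the Theorem.** Start with the linear forest $(V(G),M)$ and apply the Lemma to the odd cycles of $G-M$ in turn. These cycles are disjoint, so the vertices of each still have degree at most 1 when its turn comes. We obtain a linear forest consisting of $M$ and the links of one block from each odd cycle.

Walk along each path of this forest and label its vertices $0$ or $1$, keeping the label across an edge of $M$ and changing it across a link. Colour each edge of $M$ with the common label of its ends.

The first and last vertices of a chosen block have different labels. Read from the end labelled $0$, the block therefore spells one of
$$0\,\underline{0011}\,1,\qquad \underline{0011}\,01,\qquad 01\,\underline{0011},\qquad 0\,\underline{1100}\,1 .$$
So every odd cycle of $G-M$, traversed in a suitable direction, has consecutive vertices $w,x,y,z$ labelled $0,0,1,1$. Starting with $wx,xy,yz$, colour its edges in order
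$$2,\ 4,\ 6,\ \ 3,\ 5,\ 3,\ 5,\ \dots,\ 3,\ 5 .$$
Colour the paths and even cycles of $G-M$ alternately with $3$ and $5$.

The edges at any vertex now have distinct colours, taken from the set shown below.

| vertex | $w$ | $x$ | $y$ | $z$ | any other |
|---|---|---|---|---|---|
| colours | $\{0,2,5\}$ | $\{0,2,4\}$ | $\{1,4,6\}$ | $\{1,3,6\}$ | $\{0,3,5\}$ or $\{1,3,5\}$ |

None of these sets contains two elements that differ by $\pm1$ modulo 7. Thus we have a (7,2)-edge-colouring. ∎

## 3. Subcubic graphs of odd-girth at least 7

For completeness we also derive the statement in the abstract of [3]. As there, this step needs a classical matching theorem. We use Petersen's theorem [4] in the following form: *every cubic graph with at most two bridges has a perfect matching.*

**Corollary.** *Every graph $G$ of maximum degree at most 3 with no cycle of length 3 or 5 has a (7,2)-edge-colouring. In particular, $\chi'_c(G)\le 7/2$ for every cubic graph $G$ of girth at least 6.*

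**Proof.** We use induction on the number of edges, and may assume that $G$ is connected and has an edge.

Suppose that $uv$ is a bridge, and colour $G-uv$ by induction. The at most two coloured edges at $u$ exclude at most six colours for $uv$, so some colour $\alpha$ is available at $u$. Likewise some colour $\beta$ is available at $v$. Add $\alpha-\beta$ to all colours in the component of $G-uv$ containing $v$, and give $uv$ the colour $\alpha$.

Now suppose that $G$ is bridgeless, so that all its degrees are 2 or 3. Take two copies of $G$ and join each vertex of degree 2 to its twin. The resulting graph is cubic. It has at most one bridge, because every old edge lies on a cycle and any two new edges lie on a common cycle. By Petersen's theorem it has a perfect matching.

The edges of this matching inside the first copy form a matching $M$ of $G$ that covers every vertex of degree 3. Then $G-M$ has maximum degree at most 2 and no cycle of length 3 or 5, so the Theorem applies. ∎

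## References

1. P. Afshani, M. Ghandehari, M. Ghandehari, H. Hatami, R. Tusserkani and X. Zhu, Circular chromatic index of graphs of maximum degree 3, *J. Graph Theory* 49 (2005), 325–335.
2. T. Kaiser, D. Král' and R. Škrekovski, A revival of the girth conjecture, *J. Combin. Theory Ser. B* 92 (2004), 41–53.
3. D. Král', E. Máčajová, J. Mazák and J.-S. Sereni, Circular edge-colorings of cubic graphs with girth six, arXiv preprint (January 2009); *J. Combin. Theory Ser. B* 100 (2010), 351–358. Comparisons above refer to the arXiv text.
4. J. Petersen, Die Theorie der regulären graphs, *Acta Math.* 15 (1891), 193–220.
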